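\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\cox}[1]{\mathcal{R}(#1)}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title{Chow quotients of Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For torus actions, the normalized Chow quotient inherits finite generation of the Cox ring whenever it has dimension at most two. We show that this fails in every higher dimension and for every nontrivial torus, already for a $\bbK^*$-action on a smooth Fano fourfold. Moreover, the finite generation problem for any blow-up of a Mori dream space is equivalent to the one for a Chow quotient by $\bbK^*$.
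\end{abstract}
\maketitle

\section{Introduction}

\noindent
We work over an algebraically closed field $\bbK$ of characteristic zero. Let a torus $T$ act effectively on a normal projective variety $X$. The closures of the general orbits define points in the Chow variety of $X$, and the {\it Chow quotient} is the closure of this set of points. We denote its normalization by $C(X,T)$. It has dimension $\dim X-\dim T$, involves no choice of a linearization, and dominates the GIT-quotients.

Suppose that the Cox ring $\cox{X}$ is finitely generated. If $X$ is also $\bbQ$-factorial, it is called a {\it Mori dream space} \cite{HK}. By B\"aker's theorem \cite{B}, all GIT-quotients of $X$ have finitely generated Cox ring. B\"aker, Hausen and Keicher \cite{BHK} asked whether the same holds for the Chow quotient. Our first result determines the dimensions of $T$ and $X$ for which it does.

\begin{theorem}
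\label{main}
Let $T$ be a torus of dimension $k\ge 1$, and let $d\ge 0$.
\begin{enumerate}
\item[(i)] If $d\le 2$, then for every effective $T$-action on a normal projective variety $X$ of dimension $k+d$ with finitely generated Cox ring, the Cox ring of $C(X,T)$ is finitely generated.
\item[(ii)] If $d\ge 3$, then there is an effective $T$-action on a smooth Fano variety $X$ of dimension $k+d$ such that the Cox ring of $C(X,T)$ is not finitely generated.
\end{enumerate}
\end{theorem}

Smooth Fano varieties are Mori dream spaces \cite{BCHM}, so the two parts are complementary. In \cite{BHK} the question was answered positively for $\bbK^*$-actions on smooth quadrics. For tori of large dimension the answer is known to be negative. Indeed, $\overline{M}_{0,n}$ is the Chow quotient of the Grassmannian $G(2,n)$ by a maximal torus \cite{Ka}. It is not a Mori dream space for large $n$ by Castravet and Tevelev \cite{CT}, and for all $n\ge 7$ by a recent preprint of Braun \cite{Br}. The smallest of these examples has $(k,d)=(6,4)$, whereas Theorem~\ref{main} reaches the optimal values $(k,d)=(1,3)$.

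The fourfold in (ii) comes from a construction that applies much more widely. It shows that Chow quotients by $\bbK^*$ are as complicated as arbitrary blow-ups. An open subset is called {\it big} if its complement has codimension at least two.

\begin{theorem}
\label{univ}
Let $Z$ be a Mori dream space of positive dimension, and let $Y\to Z$ be any birational morphism from a normal projective variety. Then there is a normal projective variety $X$ with finitely generated Cox ring, with $\Cl(X)\cong\Cl(Z)$, and with an action of $\bbK^*\times\SL_m$ for some $m$, such that $C:=C(X,\bbK^*)$ has the following properties.
\begin{enumerate}
\item[(i)] The variety $Y$ is the good quotient of a big open subset of $C$ by $\SL_m$.
\item[(ii)] There are homogeneous elements $g_1,\ldots,g_r\in\cox{Y}$ such that
\[
\cox{C}\ \cong\ \cox{Y}[u_{ij},v_j;\ 1\le i\le r,\ 1\le j\le m]\,\Big/\,\Big\langle \sum_{j}u_{ij}v_j-g_i;\ 1\le i\le r\Big\rangle .
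\]
\end{enumerate}
In particular, $\cox{C}$ is finitely generated if and only if $\cox{Y}$ is. For $Z=\bbP^n$, the variety $X$ is a log terminal Fano variety with divisor class group $\bbZ$.
\end{theorem}

The varieties $X$ in Theorem~\ref{univ} are singular, and we do not know whether they can be chosen smooth. Their equations are forcing equations in the sense of Hochster \cite{Ho}.

\section{Proof of Theorem 1.2}

We first collect what we need about Cox rings; see \cite[Section~1.4]{ADHL}. Let $X$ be a normal variety with finitely generated class group whose invertible global functions are constant. Choose a finitely generated group $K$ of Weil divisors that maps onto $\Cl(X)$, with kernel $K^0$. The relative spectrum of $\bigoplus_{D\in K}\calO_X(D)$ over the smooth locus is a principal torus bundle $\hat X\to X^{\mathrm{reg}}$. Choose a homomorphism $\chi\colon K^0\to\bbK(X)^*$ with $\mathrm{div}\,\chi(E)=E$, and regard $\chi(E)$ as a function of degree $-E$ on $\hat X$. Then
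\begin{equation}
\label{coxdef}
\cox{X}\ =\ \calO(\hat X)\,/\,\langle 1-\chi(E);\ E\in K^0\rangle .
\end{equation}
A big open subset of $X$ has the same Cox ring as $X$. If $\cox{X}$ is finitely generated, then \cite[Theorems~1.1 and~1.2]{B} give the following.
\begin{enumerate}
\item[(B1)] If a reductive group acts on $X$, and $U\to Y$ is a good quotient of an invariant open subset with $\calO(Y)^*=\bbK^*$, then $\cox{Y}$ is finitely generated.
\item[(B2)] The algebra $\calO(\hat X)$ is finitely generated.
\end{enumerate}

Now let a torus $T$ act on a normal projective variety $X$, and fix an equivariant embedding into a projective space. Shifting the linearization of $\calO(1)$ by rational characters $w$ gives finitely many nonempty semistable sets $X^{ss}(w)$, with projective good quotients $Y_w$. Let $\Gamma(X)$ be the closure of the image of the rational map $X\dashrightarrow\prod Y_w$. We use the following description of the Chow quotient, see \cite[Section~2]{BHK} and, for the toric case, \cite{KSZ}:
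\begin{equation}
\label{limit}
C(X,T)\ \text{ is the normalization of }\ \Gamma(X).
\end{equation}

\begin{lemma}
\label{three}
Let $\bbK^*$ act on $\bbP(E\oplus V\oplus W)$ by $t\cdot[z:u:v]=[z:tu:t^{-1}v]$. Let $X$ be an invariant closed subvariety at whose general point $z$, $u$ and $v$ are all nonzero. Then $\Gamma(X)$ is isomorphic to the closure of the image of $X$ under
\[
[z:u:v]\ \mapsto\ \big([u],\ [v],\ [z\otimes z: u\otimes v]\big).
\]
\end{lemma}

\begin{proof}
Give the coordinates of $z$, $u$ and $v$ the weights $0$, $1$ and $-1$. For sufficiently divisible $N$, the quotient $Y_w$ is the closure of the image of $X$ under the monomials of degree $N$ and weight $wN$. There are none if $|w|>1$. For $0\le w\le 1$, they are exactly the products of $wN$ coordinates of $u$ with $(1-w)N/2$ coordinates of $(z\otimes z,u\otimes v)$. Up to Segre and Veronese embeddings, the quotient map is therefore given by the first component of the displayed map for $w=1$, by the third for $w=0$, and by these two together for $0<w<1$. For negative $w$, the second component replaces the first.
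\end{proof}

Both theorems rest on the following construction. Let $Z\subseteq\bbP(E)$ be a projective variety with affine cone $\bar Z\subseteq E$. Let $f=(f_1,\ldots,f_r)$ be quadratic forms on $E$, not all zero on $Z$, and let $\beta\colon V\times W\to\bbK^r$ be a bilinear map. We set
\[
X(f,\beta)\ :=\ \{[z:u:v];\ z\in\bar Z,\ \beta(u,v)=f(z)\}\ \subseteq\ \bbP(E\oplus V\oplus W).
\]
This set is invariant under the $\bbK^*$-action of Lemma~\ref{three}. Let $Y\subseteq Z\times\bbP^{r-1}$ be the closure of the graph of $[f]$. It is the blow-up of $Z$ in the ideal sheaf generated by the $f_i$. Finally, set
\[
P:=\{([u],[v])\in\bbP(V)\times\bbP(W);\ \beta(u,v)\ne0\},\qquad
b\colon P\to\bbP^{r-1},\quad ([u],[v])\mapsto[\beta(u,v)].
\]

\begin{lemma}
\label{fibre}
Assume that $X(f,\beta)$ is irreducible and that $b$ is flat and surjective. Then the open subset of $\Gamma(X(f,\beta))$ lying over $P$ is isomorphic to the reduced fibre product $F:=(Y\times_{\bbP^{r-1}}P)_{\mathrm{red}}$.
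\end{lemma}

\begin{proof}
We regard $F$ as a closed subset of $Z\times P$. For any representatives of a point $([z],[u],[v])$ of $F$, there is a unique $\lambda\in\bbK$ with $f(z)=\lambda\beta(u,v)$. Since $\beta$ has no zeros on $P$, the scalar $\lambda$ depends regularly on the representatives. Hence
\[
\iota\colon\ ([z],[u],[v])\ \mapsto\ \big([u],\ [v],\ [z\otimes z:\lambda\, u\otimes v]\big)
\]
is a well-defined morphism from $F$ to $P\times\bbP(E^{\otimes 2}\oplus (V\otimes W))$. The projection to $[z\otimes z]$ is defined along the image and recovers $[z]$, so $\iota$ is an immersion. It is a closed immersion because $F$ is proper over $P$.

By flatness of $b$, every component of $F$ dominates $Y$. Thus the subset of $F$ where $f(z)\ne0$ is dense, and it is nonempty as $b$ is surjective. On this subset we can rescale $u$ to achieve $\lambda=1$. Its image under $\iota$ therefore equals the image of the dense open subset $\{f(z)\neq 0\}$ of $X(f,\beta)$ under the map of Lemma~\ref{three}. Taking closures over $P$ gives the assertion.
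\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ}]
Denote the given morphism by $\pi\colon Y\to Z$ and let $D$ be an ample divisor on $Y$. Since $Z$ is $\bbQ$-factorial, we can form $\Delta:=\pi^*\pi_*D-D$. This $\bbQ$-divisor is exceptional and $-\Delta$ is $\pi$-ample, so $\Delta$ is effective by the negativity lemma. For sufficiently divisible $l$, the variety $Y$ is the blow-up of the ideal sheaf $\mathcal{I}:=\pi_*\calO_Y(-l\Delta)$, whose zero set has codimension at least two.

Choose a divisor $H$ on $Z$ such that $|H|$ defines a projectively normal embedding $Z\subseteq\bbP(E)$ and $\mathcal{I}(2H)$ is generated by global sections $f_1,\ldots,f_r$. We lift these to quadratic forms on $E$ and put
\[
m:=r+2,\qquad V:=\mathrm{Mat}_{r\times m}(\bbK),\qquad W:=\bbK^m,\qquad \beta(u,v):=uv,\qquad X:=X(f,\beta).
\]
The group $\SL_m$ acts on $X$ by $g\cdot[z:u:v]=[z:ug^{-1}:gv]$, and this action commutes with that of $\bbK^*$.

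We first show that $X$ is a normal variety. On $\{v\ne0\}$ the map $\beta$ is smooth, and each of its fibres there is an affine space bundle over $W\setminus\{0\}$, of total dimension $rm+m-r=rm+2$. The remaining set $V\times\{0\}$ has dimension $rm$, whereas every component of a fibre of $\beta$ has dimension at least $rm+2$. So all fibres are irreducible complete intersections that are smooth in codimension one. Hence they are normal, and $\beta$ is flat. The affine cone
\[
\bar Z\times_{\bbK^r}(V\times W)
\]
over $X$ is thus flat over the normal variety $\bar Z$, with normal irreducible fibres. It follows that it is normal and irreducible.

Next we treat the Cox ring of $X$. Let $X'\subseteq X$ be the open subset where $z\ne0$, $[z]\in Z^{\mathrm{reg}}$ and $v\ne0$. It is big by flatness and the dimension count above. The map $[z:u:v]\mapsto[z:v]$ makes $X'$ an affine space bundle over the complement of the zero section in a vector bundle of rank $m$ on $Z^{\mathrm{reg}}$. Pulling back divisors therefore gives $\Cl(Z)\cong\Cl(X')\cong \Cl(X)$.

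Choose the group $K$ of divisors on $Z$ so that it contains $H$. Then the $f_i$ are functions of degree $2H$ on $\hat Z$. The torus bundle over $X'$ associated with the pullback of $K$ is
\[
\hat Z\times_{Z^{\mathrm{reg}}}X'\ \cong\ \{(\hat z,u,v)\in \hat Z\times V\times W;\ uv=f(\hat z),\ v\ne 0\}.
\]
This is a big open subset of the normal variety $\hat Z\times_{\bbK^r}(V\times W)$. By flat base change along $\beta$, its algebra of functions is
\[
\calO(\hat Z)\otimes_{\calO(\bbK^r)}\calO(V\times W).
\]
This algebra is finitely generated by (B2). By \eqref{coxdef}, so is $\cox{X}$.

We turn to (i). The map $(b,[v])\colon P\to\bbP^{r-1}\times\bbP(W)$ is an affine space bundle. Indeed, after fixing representatives $c$ and $v$ of a point of the target, its fibre is $\{u;\ uv=c\}$. Hence $b$ is smooth and surjective, and $F=Y\times_{\bbP^{r-1}}P$ is an affine space bundle over $Y\times\bbP(W)$. In particular $F$ is normal. By \eqref{limit} and Lemma~\ref{fibre}, it is an $\SL_m$-invariant open subset of $C$.

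The sets $\{\beta_i\ne0\}\subseteq\bbP(V)\times\bbP(W)$ are affine, so $b$ is an affine morphism. An $\SL_m$-invariant polynomial with equal degrees in $u$ and $v$ is $\GL_m$-invariant. By the first fundamental theorem of invariant theory, it is a polynomial in $\beta_1,\ldots,\beta_r$. Thus $b$ is a good quotient for $\SL_m$. In characteristic zero good quotients are stable under base change, so $F\to Y$ is a good quotient as well.

To see that $F$ is big, note that every point of $\Gamma(X)$ has the form
\[
\big([u],\ [v],\ [z\otimes z:\lambda\,u\otimes v]\big),\qquad z\in\bar Z,\quad \lambda\in\bbK,\quad f(z)=\lambda\,uv,
\]
because these points form a closed set. Outside $F$ we have $uv=0$, and hence $f(z)=0$. The pairs $([u],[v])$ with $uv=0$ form a set of dimension $\dim P-r$. The zero set of $f$ in $\bar Z$ has dimension at most $\dim Z-1$. Adding $\lambda$ and dividing by scalars, we see that for each such pair the third component varies in a set of dimension at most $\dim Z-1$. Consequently,
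\[
\dim(\Gamma(X)\setminus F)\ \le\ \dim P+\dim Z-r-1\ =\ \dim F-2 .
\]
Since normalization is finite, $F$ is big in $C$. This proves (i).

For (ii), let $F'\subseteq F$ be the preimage of $Y^{\mathrm{reg}}$. It is big in $C$, and it is an affine space bundle over $Y^{\mathrm{reg}}\times\bbP(W)$. Hence $\Cl(C)\cong\Cl(Y)\oplus\bbZ$. Choose the group of divisors on $Y$ so that it contains a divisor whose sheaf is the pullback of $\calO_{\bbP^{r-1}}(1)$. The coordinates of $\bbP^{r-1}$ then give homogeneous functions $g=(g_1,\ldots,g_r)$ on $\hat Y$ without common zeros.

The Cox ring of $F'$ is computed from the pullback of the torus bundle
\[
\hat Y\times(W\setminus\{0\})\ \to\ Y^{\mathrm{reg}}\times\bbP(W).
\]
A point of this pullback is a triple $(\hat y,[u],v)$ with $[uv]=[g(\hat y)]$, and there is exactly one representative $u$ with $uv=g(\hat y)$. So the pullback is isomorphic to $\hat Y\times_{\bbK^r}(V\times W)$. Again by flat base change, its algebra of functions is
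\[
\calO(\hat Y)[u_{ij},v_j]\,\Big/\,\Big\langle \sum_j u_{ij}v_j-g_i;\ 1\le i\le r\Big\rangle .
\]
The relations $1-\chi(E)$ in \eqref{coxdef} for $F'$ are the pullbacks of those for $Y$. This proves (ii).

If $\cox{Y}$ is finitely generated, then so is $\cox{C}$ by (ii). The converse follows from (i) and (B1).

Finally, let $Z=\bbP^n$ and let $e$ be the degree of $H$. Then $X$ is the quotient of $\bar X\setminus\{0\}$ by $\bbK^*$, where
\[
\bar X\ :=\ \{uv=f(x)\}\ \subseteq\ \bbK^{n+1}\times V\times W,
\]
and $\bbK^*$ acts on the three factors with weights $1$, $e$ and $e$. The complete intersection $\bar X$ is flat over $\bbK^{n+1}$, and each fibre is smooth or equal to $\beta^{-1}(0)$. The latter is the birational image of the completely reducible homogeneous vector bundle $\{(\ell,u,v);\ u\ell=0,\ v\in\ell\}$ on $\bbP(W)$, so it has rational singularities by Kempf's theorem \cite{Ke}. By Elkik's theorem \cite{El}, a variety that is flat over a smooth base and whose fibres have rational singularities has rational singularities. Being Gorenstein, $\bar X$ is therefore canonical.

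The action on $\bar X\setminus\{0\}$ has finite stabilizers and is free on the big open subset $\{x\neq0\}$. Thus $X$ is \'etale locally the quotient of a canonical singularity by a finite group acting freely in codimension one, and so $X$ is log terminal. By adjunction, its anticanonical class in $\Cl(X)=\bbZ$ is $n+1+e(rm+m-2r)$, which is positive.
\end{proof}

\begin{example}
Take for $Y$ the blow-up of $\bbP^n$ in a finite set of points spanning $\bbP^n$. By \cite{Mu}, the ring $\cox{Y}$ is the ring of invariants of the corresponding vector group action of Nagata. So each of these instances of Hilbert's fourteenth problem is equivalent to the finite generation problem for the Chow quotient of a $\bbK^*$-action on a Fano variety with class group $\bbZ$. Theorem~\ref{univ} also applies to Kapranov's morphism $\overline{M}_{0,n}\to\bbP^{n-3}$ from \cite{Ka}.
\end{example}

\section{Proof of Theorem 1.1}

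For the negative part we apply the construction of Section~2 to $Z=\bbP^3$ and a general triple $f=(f_1,f_2,f_3)$ of quadratic forms. We use three properties of such a triple.
\begin{enumerate}
\item[(a)] The three quadrics meet transversally in eight points.
\item[(b)] The hypersurface $M:=\{s_0^2f_1+s_0s_1f_2+s_1^2f_3=0\}\subseteq\bbP^1\times\bbP^3$ is smooth and irreducible.
\item[(c)] Every nontrivial linear combination of the $f_i$ has rank at least three.
\end{enumerate}
The first two follow from Bertini's theorem. The third holds because the quadrics of rank at most two have codimension three in the space $\bbP^9$ of all quadrics. The birational geometry of hypersurfaces such as $M$ was studied by Ottem \cite{Ot}.

Here $Y\subseteq\bbP^3\times\bbP^2$ is the blow-up of $\bbP^3$ in the eight points. The following fact is known, compare \cite{To}. We include the short proof.

\begin{lemma}
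\label{octad}
The monoid of effective divisor classes of $Y$ is not finitely generated. In particular, $\cox{Y}$ is not finitely generated.
\end{lemma}

\begin{proof}
The fibres of $\varphi\colon Y\to\bbP^2$ are the base curves of the pencils in the net spanned by the $f_i$. They have degree four, so a reducible fibre contains a conic or a line. If it contained a conic, some member of the pencil would contain the plane of that conic, contradicting (c). A line in a fibre meets the base scheme of the net in a subscheme of length two. By (a), it joins two of the eight points. Hence only finitely many fibres are reducible.

It follows that the preimage of every irreducible curve in $\bbP^2$ is irreducible. The prime divisors that do not dominate $\bbP^2$ therefore generate a subgroup of rank one in $\Cl(Y)\cong\bbZ^9$. So the generic fibre $Y_\eta$, a smooth curve of genus one, has a Picard group of rank eight. The exceptional divisors of $Y\to\bbP^3$ have degree one on $Y_\eta$, so there are infinitely many classes of degree one. By Riemann--Roch each of them is the class of a rational point, and hence the restriction of an effective class of $Y$.

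Suppose that finitely many effective classes generate the effective monoid. Each restricts to $Y_\eta$ either trivially or with positive degree. Thus every class of degree one on $Y_\eta$ is the restriction of one of the generators, a contradiction.
\end{proof}

Let $V=W=\bbK^2$ and let $\beta$ be the multiplication of binary linear forms. Then $X_0:=X(f,\beta)$ is given in $\bbP^7$ by
\begin{equation}
\label{eqs}
u_0v_0=f_1(z),\qquad u_0v_1+u_1v_0=f_2(z),\qquad u_1v_1=f_3(z).
\end{equation}
Let $X_1\subseteq\bbP^7\times\bbP^3$ be the closure of the graph of the projection $[z:u:v]\mapsto[z]$. The $\bbK^*$-action lifts to $X_1$, acting trivially on the factor $\bbP^3$.

\begin{lemma}
\label{fano}
The set $X_0$ is a normal variety, and $X_1$ is a smooth Fano fourfold.
\end{lemma}

\begin{proof}
Consider the chart $u_0=1$ and write $\lambda=u_1$. The first two equations of \eqref{eqs} eliminate $v_0$ and $v_1$, and the third becomes
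\begin{equation}
\label{chart}
\lambda^2f_1(z)-\lambda f_2(z)+f_3(z)\ =\ 0,\qquad (\lambda,z)\in\bbK\times\bbK^4 .
\end{equation}
Over this chart, $X_1$ is the strict transform of \eqref{chart} under the blow-up of $\{z=0\}$. It is the total space of the line bundle $\calO(0,-1)$ over an open subset of $M$, so it is smooth and irreducible by (b). The same holds for the charts $u_1=1$, $v_0=1$ and $v_1=1$, and these four charts have a common point. They cover $X_0$ except for the eight points with $u=v=0$. At those points, \eqref{eqs} defines a smooth fourfold by (a), and $X_1\to X_0$ is an isomorphism.

Thus $X_1$ is a smooth irreducible fourfold. Moreover, $X_0$ is an irreducible complete intersection of three quadrics that is smooth outside the two lines forming $X_0\cap\{z=0\}$. In particular, it is normal.

Let $H$ and $H'$ be the pullbacks to $X_1$ of the hyperplane classes of $\bbP^7$ and $\bbP^3$, and let $\Delta$ be the exceptional divisor of $X_1\to X_0$. Then $H'=H-\Delta$. The canonical class of $X_0$ pulls back to $-2H$. In the chart \eqref{chart}, the centre $\{z=0\}$ has codimension four in the ambient space, and the hypersurface has multiplicity two along it. The discrepancy is therefore $3-2=1$, and we obtain
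\[
-K_{X_1}\ =\ 2H-\Delta\ =\ H+H'.
\]
This is the restriction of a very ample class of $\bbP^7\times\bbP^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with (ii). A product of nonzero linear forms is nonzero. Hence $P=\bbP^1\times\bbP^1$, and $b\colon P\to\bbP^2$ is the quotient by the involution exchanging the factors. It is flat and surjective, so Lemma~\ref{fibre} gives
\[
\Gamma(X_0)\ \cong\ \big(Y\times_{\bbP^2}(\bbP^1\times\bbP^1)\big)_{\mathrm{red}} .
\]
Lemma~\ref{three}, applied to the Segre embedding of $X_1$, shows that $\Gamma(X_1)$ is the closure of the graph of the rational map $[z]\colon\Gamma(X_0)\dashrightarrow\bbP^3$. This map is a morphism, since it factors through $Y$. Hence $\Gamma(X_1)\cong\Gamma(X_0)$.

By \eqref{limit}, the threefold $C_1:=C(X_1,\bbK^*)$ admits a finite morphism of degree two onto the smooth variety $Y$. So $Y$ is the quotient of $C_1$ by $\bbZ/2\bbZ$. By (B1) and Lemma~\ref{octad}, the Cox ring of $C_1$ is not finitely generated.

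For arbitrary $k\ge1$ and $d\ge3$, take the smooth Fano variety
\[
X\ :=\ X_1\times\bbP^{d-3}\times(\bbP^1)^{k-1}.
\]
Let $T=\bbK^*\times(\bbK^*)^{k-1}$ act as above on the first factor, trivially on the second, and in the standard way on the third. The GIT-quotients of $X$ are the products of those of $X_1$ with $\bbP^{d-3}$. Hence $C(X,T)\cong C_1\times\bbP^{d-3}$. Its quotient $Y\times\bbP^{d-3}$ by $\bbZ/2\bbZ$ has an effective monoid that is not finitely generated, and (ii) follows from (B1).

We turn to (i) and write $C:=C(X,T)$. The case $d=0$ is trivial. For $d=1,2$, we exhibit a big open subset of $C$ as a good quotient of an open subset of $X$.

A point lies in $X^{ss}(w)$ if and only if $w$ lies in the convex hull of the weights of its nonzero coordinates. Only finitely many polytopes arise in this way. The one belonging to a general point contains all the others, and it has full dimension because the action is effective. Call $w$ {\it generic} if it lies in none of the lower-dimensional ones. For generic $w$, all points of $X^{ss}(w)$ have finite stabilizers, so the quotient is geometric. Every nonempty $X^{ss}(w)$ contains a nonempty $X^{ss}(w')$ with $w'$ generic and close to $w$, and the inclusion induces a morphism $Y_{w'}\to Y_w$.

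Let $q_i\colon X^{ss}(w_i)\to Y_i$, for $1\le i\le n$, be the nonempty quotients for generic characters. By the preceding remark and \eqref{limit}, we have birational morphisms $p_i\colon C\to Y_i$ whose product
\[
(p_1,\ldots,p_n)\colon\ C\ \to\ Y_1\times\ldots\times Y_n
\]
is finite. We claim that for every prime divisor $D\subseteq C$, some $p_i$ is an isomorphism near the general point of $D$. For $d=1$, all $p_i$ are isomorphisms. For $d=2$, finiteness implies that some $p_i$ does not contract the curve $D$, and the claim follows from normality of $Y_i$.

Choose a nonempty invariant open subset $U_0\subseteq\bigcap X^{ss}(w_i)$ so small that each $p_i$ is an isomorphism over $q_i(U_0)$. The maps $p_i^{-1}\circ q_i$ agree on $U_0$ and identify $U_0/T$ with an open subset $C_0\subseteq C$. Let $D_1,\ldots,D_s$ be the prime divisors in $C\setminus C_0$, and for each $D_j$ choose an index $i(j)$ as in the claim. After removing a closed subset of codimension at least two, we obtain a big open subset
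\[
C'\ =\ C_0\sqcup D_1'\sqcup\ldots\sqcup D_s'\ \subseteq\ C,\qquad D_j':=D_j\cap C',
\]
such that $p_{i(j)}$ maps $C_j:=C_0\cup D_j'$ isomorphically onto an open subset of $Y_{i(j)}$.

Let $U_j$ be the preimage of $p_{i(j)}(C_j)$ under $q_{i(j)}$. Then $U_j\to C_j$ is a good quotient. Since its fibres are single orbits, the preimage of $C_0$ is exactly $U_0$. The morphisms $U_j\to C$ agree on the dense subset $U_0$, so they glue to a morphism
\[
q\colon\ U_0\cup U_1\cup\ldots\cup U_s\ \to\ C'.
\]
As $C_j\cap C_l=C_0$ for $j\ne l$, we have $q^{-1}(C_j)=U_j$ for all $j$. Being a good quotient is local on the target, so $q$ is a good quotient. The big open subset $C'$ of the normal projective variety $C$ has only constant global functions. By (B1), the ring $\cox{C}=\cox{C'}$ is finitely generated.
\end{proof}

\end{document}
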